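\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}

\title{\bf Finsler spacetimes isometrically embeddable\\ in flat spaces of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\small{\bf Abstract.}
We prove that a Finsler spacetime can be isometrically embedded in a finite-dimensional vector space with a Lorentz norm if and only if it admits a steep temporal function. A proper embedding exists if and only if the spacetime is globally hyperbolic. In this case $4n+1$ dimensions suffice for a spacetime of dimension $n$, and the ambient norm is smooth and non-degenerate up to its light cone except along a single ray. This ray cannot be avoided in general. The corresponding statements for positive definite Finsler metrics are known to be false.

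We also answer a question of M.~S\'anchez on ambient metrics of the split form $dt^2-\|\cdot\|^2$: they induce the cones of all stably causal Finsler spacetimes, but not all their metrics, even locally.}
\end{quote}

\section{Introduction}

By Nash's theorem \cite{Na}, every Riemannian $n$-manifold is a submanifold of a Euclidean space whose dimension depends only on $n$. For a Finsler manifold, the natural ambient space is $\R^N$ with a norm, which must be allowed to depend on the manifold. Burago and Ivanov \cite{BI} proved that isometric embeddings of this kind exist in the compact case. However, they also showed that $N$ cannot be bounded in terms of $n$, and that a non-compact manifold may admit no embedding at all. For smooth strongly convex norms, Shen \cite{Sh} found an explicit obstruction: the Cartan tensor must be bounded.

In Lorentzian signature the problem involves causality. M\"uller and S\'anchez \cite{MS} proved that a spacetime embeds isometrically in some Minkowski spacetime exactly when it has a {\em steep} temporal function, and that globally hyperbolic spacetimes have one. Minguzzi \cite{Mi23} identified the latter spacetimes with the properly embeddable ones. The causal part of this theory has been extended to general cone structures \cite{FS,BS,Mi19}; in particular, globally hyperbolic Finsler spacetimes admit steep temporal functions. The passage from such a function to an embedding, however, rests on Nash's theorem. To our knowledge, it has been carried out only for quadratic metrics. The Finslerian problem was raised by S\'anchez \cite[footnotes 19 and 20]{Sa22}, who pointed out Shen's obstruction and suggested ambient spaces $(\R\times\R^{N},dt^2-\|\cdot\|^2)$, with a norm which may be only convex.

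We will see that these split spaces are too special (Proposition \ref{split}). So we consider general flat ambient spaces $(\R^N,L_0)$, where $L_0$ is a {\em Lorentz norm}: a smooth, positive, two-homogeneous function on an open convex cone, with Hessian of Lorentzian signature. A boundary vector of the cone is called {\em singular} if $L_0$ does not extend there smoothly, non-degenerately and with boundary value zero (see Section \ref{s2} for the definitions). With these ambient spaces, the only obstruction is the causal one.

\begin{theorem}\label{t1}
For a Finsler spacetime $(M,L)$ of dimension $n\ge2$, the following are equivalent:

(i) $(M,L)$ admits an isometric immersion in some $\R^N$ with a Lorentz norm.

(ii) $(M,L)$ admits a steep temporal function.

(iii) $(M,L)$ admits an isometric embedding in $\R^{4n+5}$ with a Lorentz norm, such that no singular vector is tangent to the image.
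\end{theorem}

Condition (ii) is equivalent to being {\em stable} in the sense of Minguzzi \cite{Mi19}. In the globally hyperbolic case, more can be achieved.

\begin{theorem}\label{t2}
A Finsler spacetime of dimension $n\ge 2$ is globally hyperbolic if and only if it admits a proper isometric embedding in some $\R^N$ with a Lorentz norm $L_0$. In this case one can take $N=4n+1$, with $L_0$ tending to zero at the boundary of its cone and having at most one singular ray, which is nowhere tangent to the image.
\end{theorem}

No compactness or bound on the Cartan tensor is assumed. Theorem \ref{t2} is sharp in two respects. The singular ray cannot be removed in general (Example \ref{ex}), and $N$ cannot be lowered below $2n$ (Proposition \ref{lower}).

\begin{remark}
As in \cite{BI}, we first construct a map whose differential puts the indicatrices in convex position, and only then choose the ambient norm. The new element is the cubic polynomial $t^3+t|u|^2$ on Minkowski spacetime. It is a temporal function except at the origin, where its differential vanishes to second order, and its translates span a finite-dimensional space. Adding a large multiple of a translate turns a supporting covector at one point into a global supporting function. This has no analogue for positive definite metrics, where supporting functions must be $1$-Lipschitz. Nash's theorem is not used.
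\end{remark}

Two further consequences concern arbitrary stably causal spacetimes.

\begin{corollary}\label{c1}
(1) Any relatively compact open subset of a stably causal Finsler spacetime embeds isometrically in $\R^{4n+5}$ with a Lorentz norm without singular vectors.

(2) A Finsler spacetime is stably causal if and only if its cones are induced, through an embedding in some $\R\times\R^N$, by the constant cone $dt>\|\cdot\|$ of a (possibly non-symmetric) convex norm.
\end{corollary}

Section \ref{s2} contains the conventions and a dictionary between Lorentz norms and convex bodies. The necessary conditions and the sharpness of the results are treated in Section \ref{s3}. The embeddings are constructed in Section \ref{s4}, whose main step is Proposition \ref{family}. Split ambient spaces are discussed in the Appendix.

\section{Preliminaries}\label{s2}

Manifolds and maps are $C^\infty$, $M$ is connected of dimension $n\ge2$, and $|\cdot|$ denotes a Euclidean norm. For Finsler spacetimes we follow \cite{JS,Sa25}.

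Let $V$ be a finite-dimensional vector space and $A_0\subset V$ a non-empty open convex cone whose closure contains no line. Its closure $\bar A_0$ and its boundary $\partial A_0$ are taken in $V\setminus\{0\}$. A {\em Lorentz norm} is a smooth, positively two-homogeneous function $L_0:A_0\to(0,\infty)$ whose {\em fundamental tensor} $g_v=\frac12\Hess_vL_0$ has signature $(+,-,\dots,-)$ for all $v\in A_0$. Then $\sqrt{L_0}$ is concave. A vector $v\in\partial A_0$ is {\em regular} if $L_0$ has a smooth extension around $v$ which vanishes on $\partial A_0$ and has the same signature at $v$. Otherwise $v$ is {\em singular}. The Lorentz norms without singular vectors are the {\em Lorentz--Minkowski norms} of \cite{JS}.

A {\em Finsler spacetime} $(M,L)$ consists of an open set $A\subset TM\setminus0$ and a smooth function $L$ on its closure $\bar A\subset TM\setminus 0$. It is required that $\bar A$ be a manifold with boundary transverse to the fibres, and that $L$ restrict to a Lorentz--Minkowski norm on each $A_x=A\cap T_xM$. An immersion $f:M\to(V,L_0)$ is {\em isometric} if
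\[
A=df^{-1}(A_0)\qquad\text{and}\qquad L=L_0\circ df\ \text{ on }A .
\]
An embedding is an immersion which is a homeomorphism onto its image. We will use the following notions and results of causality.

\begin{itemize}
\item A smooth function $t$ is {\em temporal} if $dt>0$ on $\bar A$. A temporal function is {\em steep} if $dt\ge\sqrt L$ on $\bar A$, and {\em $h$-steep}, for a Riemannian metric $h$, if $dt(v)\ge|v|_h$ on $\bar A$.

\item $(M,L)$ is {\em stably causal} if its cones can be widened without creating closed causal curves. This holds if and only if there is a temporal function \cite{FS,BS}.

\item $(M,L)$ is {\em globally hyperbolic} if it has no closed causal curves and $J^+(K)\cap J^-(K')$ is compact for all compact $K,K'$. In this case there is an $h$-steep function for every Riemannian metric $h$. Conversely, an $h$-steep function for one complete $h$ implies global hyperbolicity \cite[Theorem 3 and the comments after it]{BS}.
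\end{itemize}

Following Minguzzi \cite{Mi19}, we encode the cone and the metric together by adding a variable $z$. Given a temporal function $t$, put
\[
D_x=\{(v,z)\in\bar A_x\times\R:\ dt(v)=1,\ z^2\le L(v)\}.
\]
This is a compact convex body in the affine space $\{dt_x=1\}\times\R$. Its boundary $P_x$ is given by $z^2=L(v)$. Let $P=\bigcup_xP_x$, with projection $\pi:P\to M$.

\begin{proposition}\label{p0}
(1) $P$ is a manifold without boundary and $\pi$ is a proper submersion. For $p=(v,z)\in P_x$, the linear form
\[
\xi_p(w,\zeta)=g_v(v,w)-z\zeta
\]
vanishes at $p$ and is positive on $P_x\setminus\{p\}$, and $\xi_p|_{P_x}$ has positive definite Hessian at $p$.

(2) Let $T\ne0$ be a linear form on $V$, and let $\Omega_0$ be an open convex subset of $H=\{T=1\}$. Let $\rho(q,z)$ be smooth on $\Omega_0\times\R$, even in $z$ and with positive definite Hessian. Assume that $B=\{q\in\Omega_0:\rho(q,0)<0\}$ is non-empty and contains no line. Then the equation
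\[
\rho\bigl(q,\sqrt{L_0(q)}\bigr)=0,\qquad q\in B,
\]
defines a Lorentz norm $L_0$ on $A_0=\R_+B$, and all the vectors of $\partial A_0\cap\R_+\Omega_0$ are regular.
\end{proposition}

\begin{proof}
(1) The form $\hat g=g_v-dz^2$ is Lorentzian, $p$ is $\hat g$-null, and $\xi_p=\hat g(p,\cdot)$ is half the fibre derivative of $L-z^2$ at $p$. Since $\xi_p(p)=0$ and $dt(v)=1$, the non-zero form $\xi_p$ is not a multiple of $dt$. So $P$ is a manifold and $\pi$ is a submersion. It is proper because $dt>0$ on the closed set $\bar A$. The space $T_pP_x=\ker\xi_p\cap\ker dt$ is a complement of $p$ in $p^\perp$, so $\hat g$ is negative definite on it. Taylor's formula for $L-z^2$ gives
\[
\xi_p(p')=-\tfrac12\hat g(p'-p,p'-p)+o(|p'-p|^2),\qquad p'\in P_x ,
\]
which proves the claim on the Hessian. The tangent hyperplane $\{\xi_p=0\}$ supports $D_x$. It meets $D_x$ in a convex set in which $p$ is isolated, hence only at $p$.

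(2) As the open convex set $B$ contains no line, neither does the closure of $A_0$. For $q\in B$, the even strictly convex function $\rho(q,\cdot)$ has exactly one positive zero, so $L_0$ is well defined. By Whitney's theorem on even functions \cite{Wh}, locally $\rho(q,z)=r(q,z^2)$ with $r(q,s)$ smooth, and $\partial_z^2\rho>0$ gives $\partial_sr>0$ for $s\ge0$. Thus the equation $r(q,L_0(q))=0$ defines $L_0$ smoothly around each point of $\bar B\cap\Omega_0$, with $L_0=0$ on $\partial B\cap\Omega_0$.

Near a zero $p=(q,z)$ of $\rho$, the function $\rho$ is $z^2-L_0$ times a smooth positive function. Also $d\rho_p\ne0$, since $\rho$ is convex and somewhere negative. Hence $\hat g=g_q-dz^2$ is negative definite on the tangent space of $\{\rho=0\}$, which has codimension two in $V\times\R$. Its $\hat g$-orthogonal plane contains $p$, with $\hat g(p,p)=0$ and $\hat g(p,\cdot)\ne0$. So this plane has signature $(+,-)$. Therefore $\hat g$, and then $g_q$, is Lorentzian.
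\end{proof}

\section{Obstructions to isometric immersions}\label{s3}

\begin{proposition}\label{nec}
If there is an isometric immersion $f:(M,L)\to(V,L_0)$, then $(M,L)$ admits a steep temporal function. If $f$ is proper, then $(M,L)$ is globally hyperbolic.
\end{proposition}

\begin{proof}
There is a linear form $T$ with $T\ge|\cdot|$ on $\bar A_0$. The concave homogeneous function $\sqrt{L_0}$ lies below its differential at any point of $A_0$. So, after multiplying $T$ by a constant, also $T\ge\sqrt{L_0}$. Then $T\circ f$ is temporal and steep. It is also $h$-steep for the Riemannian metric $h=|df|^2$, which is complete if $f$ is proper.
\end{proof}

Singular vectors are needed even in the globally hyperbolic case. The following example adapts Shen's argument \cite{Sh}.

\begin{example}\label{ex}
For a Lorentz norm $L_0$ and $v\in A_0$, the form $\gamma_v=g_v(v,\cdot)^2/L_0(v)-g_v$ is positive semi-definite with kernel $\R v$. For $w\notin\R v$, put
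\[
I(v,w)=\sqrt{L_0(v)}\;\frac{|D^3L_0|_v(w,w,w)|}{\gamma_v(w,w)^{3/2}} .
\]
This quantity is preserved by isometric immersions. It does not change if $v$ or $w$ is multiplied by a positive number, or if a multiple of $v$ is added to $w$.

If there are no singular vectors, then $I$ is bounded. Indeed, take a linear form $T$ positive on $\bar A_0$, and normalize $T(v)=1$, $T(w)=0$, $|w|=1$. The numerator is bounded by compactness. Suppose that $\gamma_{v_j}(w_j,w_j)\to0$, with $v_j\to v$ and $w_j\to w$. Then $v\in\partial A_0$, and in the limit $g_v(v,w)=0$ and $g_v(w,w)\ge0$. As $v$ is null for the Lorentzian form $g_v$, this forces $w\in\R v$, a contradiction.

Now take $\chi\in C^\infty(\R^{n-1})$, supported in $\{|s|<1/2\}$ and equal to $s_1^3$ near $0$. On $M=\R^n$, with the usual cones $v_0>|v'|$, define
\[
L(x,v)=v_0^2-|v'|^2+\delta\,v_0^2\,\lambda^{-2}\chi(\lambda v'/v_0),\qquad \lambda=1+x_0^2 .
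\]
The last term vanishes near the light cone, and at $v_0=1$ its $C^2$ norm in $v$ is $O(\delta)$, uniformly in $x$. So, for small $\delta>0$, this is a Finsler spacetime. It is globally hyperbolic, since its cones are those of Minkowski spacetime. But $I(\partial_0,\partial_1)=6\delta\lambda$ is unbounded. Thus $(M,L)$ has no isometric immersion in a space with a Lorentz--Minkowski norm.
\end{example}

\begin{proposition}\label{lower}
For each $n\ge2$ there is a globally hyperbolic Finsler spacetime of dimension $n$ with no isometric immersion in any $(\R^N,L_0)$ with $N<2n$.
\end{proposition}

\begin{proof}
Consider metrics $L$ on $\R^n$ with the usual cones. By setting $v_0=1$, regard them as functions of the $2n-1$ variables $(x,v')$. Suppose that $L=L_0\circ df$. After a linear change of $\R^N$, we may assume $df_0(\partial_0)=(1,0,\dots,0)$. The $k$-jet of $L$ at $(0,0)$ is then a smooth function of the $(k+1)$-jet of $f$ and the $k$-jet of $L_0(1,\cdot)$ at the origin. For $N<2n$, these involve $O(k^{2n-2})$ parameters, while the $k$-jets of $L$ form a space of dimension $\binom{k+2n-1}{2n-1}$. So, for large $k$, the jets obtained in this way have measure zero. On the other hand, every $k$-jet close to that of $1-|v'|^2$ is realized by a $C^2$-small perturbation with compact support in $\{|v'|<1\}$. Such a perturbation is a globally hyperbolic Finsler spacetime.
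\end{proof}

\section{The embedding of any Finsler spacetime with a steep temporal function}\label{s4}

\subsection{Three technical tools}

The first tool is an auxiliary embedding, which is not isometric.

\begin{definition}
An embedding $y=(t,u):M\to\R\times\R^m$ is {\em adapted} if $dt\ge\sqrt L$ and $dt\ge|du|$ on $\bar A$. In particular, $t$ is then a steep temporal function.
\end{definition}

\begin{lemma}\label{adapted}
(1) If $(M,L)$ has a steep temporal function, it has an adapted embedding with $m=2n+1$.

(2) If $(M,L)$ is globally hyperbolic, it has a proper adapted embedding with $m=2n-1$.
\end{lemma}

\begin{proof}
We use Whitney's theorem that every $k$-manifold embeds properly in $\R^{2k+1}$.

(1) A steep temporal function $t$ is $h$-steep for some small Riemannian metric $h$. Take a proper embedding $e:M\to\R^{2n+1}$. After a translation and a dilation, $|e|>1$. By properness, there is a smooth non-increasing $\nu:[1,\infty)\to(0,\infty)$ with $\nu(|e|)\,\|de\|_h\le1$. Put $\lambda(r)=\int_r^\infty \exp(-s)\nu(s)\,ds$. Then $\lambda'<0$ and $\lambda,|\lambda'|\le\nu$. So $w\mapsto\lambda(|w|)w/|w|$ is a diffeomorphism of $\{|w|>1\}$ onto a punctured ball, and its differential has norm at most $\nu(|w|)$. Its composition $u$ with $e$ is an embedding with $\|du\|_h\le1$, and $(t,u)$ is adapted.

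(2) Let $\tau$ be $h$-steep for a complete $h$, and let $Z$ be a vector field in $A$ with $d\tau(Z)=1$. As $|Z|_h\le1$, its flow is complete and identifies $M$ with $\R\times S$, where $S=\tau^{-1}(0)$. Let $u$ be the projection $\mathrm{pr}_S$ followed by a proper embedding of $S$ in $\R^{2n-1}$. Choose a Riemannian metric $h'$ with $|\cdot|_{h'}\ge\max\{d\tau,|du|,\sqrt L\}$ on $\bar A$, and an $h'$-steep function $t$. Since $dt(Z)\ge1$, the map $(t,\mathrm{pr}_S):M\to\R\times S$ is a diffeomorphism. Hence $(t,u)$ is a proper adapted embedding.
\end{proof}

The second tool is a relative smoothing lemma. Its proof is the standard regularized maximum construction, which goes back to Richberg \cite{Ri}. A function $\rho$ is {\em locally strongly convex} if $\rho-\delta|\cdot|^2$ is convex near each point, for some $\delta>0$ depending on the point.

\begin{lemma}\label{smooth}
Let $\rho$ be locally strongly convex on an open subset $\Omega$ of a Euclidean space. Assume that it is smooth on an open set $O$ which contains a closed subset $\Sigma$ of $\Omega$. Then there is a smooth $\tilde\rho\ge\rho$ on $\Omega$, with positive definite Hessian, such that $\tilde\rho=\rho$ on $\Sigma$.
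\end{lemma}

\begin{proof}
Choose a locally finite family in $\Omega$ of balls $B_j=B(X_j,r_j)$, with closures in $\Omega\setminus\Sigma$, such that the balls $B_j'=B(X_j,r_j/2)$ cover $\Omega\setminus O$. Mollify $\rho+\delta_j(r_j^2/2-|X-X_j|^2)$, with $\delta_j>0$ small. This gives a smooth function $u_j$ near $\bar B_j$, with positive definite Hessian, and a number $\eta_j>0$ such that
\[
u_j-\eta_j>\rho\ \text{ on }B_j',\qquad u_j+\eta_j<\rho\ \text{ on }\partial B_j .
\]
Let $\tilde\rho(X)$ be the average of
\[
\max\bigl(\{\rho(X)\}\cup\{u_j(X)+s_j:X\in B_j\}\bigr),
\]
where the $s_j$ are independent and have smooth probability densities supported in $[-\eta_j,\eta_j]$. Clearly $\tilde\rho\ge\rho$, with equality on $\Sigma$.

The $j$-th term never attains the maximum near $\partial B_j$, and the term $\rho$ never attains it near $\Omega\setminus O$. So, locally, $\tilde\rho=\mu(\varphi_1,\dots,\varphi_k)$, where the $\varphi_i$ are smooth with positive definite Hessian, and $\mu$ is an averaged maximum. The function $\mu$ is convex and non-decreasing, and it increases by $s$ when all its arguments do. It is smooth, by this last property and because at most one argument is not mollified. Therefore $\sum_i\partial_i\mu=1$ and $\Hess\tilde\rho\ge\sum_i\partial_i\mu\,\Hess\varphi_i>0$.
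\end{proof}

The third tool is the cubic form
\[
Q(a)=a_0^3+a_0|a'|^2,\qquad a=(a_0,a')\in\R\times\R^m .
\]
Let $Y=(1,U)$ with $|U|\le3/2$. Since $3|a_0||a'|\le\frac52a_0^2+\frac9{10}|a'|^2$, we have
\begin{equation}\label{cubic}
\tfrac12D^3Q(a,a,Y)=dQ_a(Y)=3a_0^2+|a'|^2+2a_0\,a'\!\cdot U\ \ge\ \tfrac1{10}|a|^2 .
\end{equation}
Moreover, as for any cubic form,
\begin{equation}\label{transl}
Q(b-a)=Q(b)-a\cdot\nabla Q(b)+\nabla Q(a)\cdot b-Q(a).
\end{equation}

\subsection{Construction of the embedding and of the norm}

Fix an adapted embedding $y=(t,u)$, and let $P$ be the manifold associated with $t$ in Section \ref{s2}. The base points of $p,p'\in P$ will be denoted by $x,x'$. We write $x\to\infty$ or $p\to\infty$ when the point leaves every compact set; notice that $M$ is not compact, as $t$ has no critical points. The required embedding will be
\begin{equation}\label{f}
f=\bigl(y,\ \nabla Q(y),\ Q(y)\bigr):\ M\longrightarrow V=\R^{m+1}\times\R^{m+1}\times\R .
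\end{equation}
It is an embedding because $y$ is one, and it is proper if $y$ is proper. Write the vectors of $V$ as $(Y,W,c)$, with $Y=(T,U)$. Put $H=\{T=1\}$ and
\[
\Phi:P\to H\times\R,\qquad \Phi(v,z)=(df(v),z).
\]
For $a\in\R^{m+1}$, consider the linear form
\[
k_a(Y,W,c)=c-a\cdot W+\nabla Q(a)\cdot Y ,
\]
also regarded as a form on $V\times\R$ which is independent of $z$. By (\ref{transl}), $k_a\circ df$ is the differential of $Q(y-a)$. So $k_{y(x)}\circ\Phi$ vanishes on $P_x$, and (\ref{cubic}) gives
\begin{equation}\label{key}
k_a(\Phi(p'))\ge\tfrac1{10}|y(x')-a|^2\qquad\text{for all }p'\in P,\ a\in\R^{m+1}.
\end{equation}
On $\Phi(P)$ we have $|U|\le1$ and $|z|\le1$; the second bound is the steepness of $t$. Hence there is a constant $C$ with
\begin{equation}\label{growth}
|\Phi(p')|\le C(1+|y(x')|^2),\qquad \|k_a\|\le C(1+|a|^2).
\end{equation}
At $\Phi(p')$ we also have $|W|\le C|y(x')|$, and $c\ge|y(x')|^2/10$ by (\ref{key}) with $a=0$. Thus, for some constant $\kappa>0$,
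\begin{equation}\label{parab}
|W|^2\le\kappa c\qquad\text{on }\Phi(P).
\end{equation}

Adding a large multiple of a temporal function overcomes any error on a compact set, a device used in \cite[Lemma 4.1]{MS}. The next lemma does this on all of $M$ at once, while leaving one fibre unchanged.

\begin{lemma}\label{dominate}
Let $\psi_p(p')$ be a smooth function on $P\times P$ such that:

(a) $\psi_p$ and its differential vanish at $p$, $\psi_p>0$ on $P_x\setminus\{p\}$, and the Hessian of $\psi_p$ at $p$ is positive definite on $T_pP_x$;

(b) $|\psi_p(p')|\le C(p)(1+|y(x')|^2)$, with $C(p)$ locally bounded.

\noindent Then there is a continuous $\Lambda_0:P\to(0,\infty)$ such that, whenever $\Lambda\ge\Lambda_0(p)$, the function $\psi_p+\Lambda\,k_{y(x)}\circ\Phi$ is positive on $P\setminus\{p\}$ and has positive definite Hessian at $p$.
\end{lemma}

\begin{proof}
Put $K_p=k_{y(x)}\circ\Phi$. As $K_p\ge0$ and $K_p(p)=0$, the conclusion persists when $\Lambda$ increases. So, by a partition of unity, it suffices to find a constant which works for all $p$ near a given $p_0\in P_{x_0}$.

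By (\ref{key}), the Hessian of $K_{p_0}$ at $p_0$ is at least $\frac15|dy\circ d\pi|^2$, a form whose kernel is $T_{p_0}P_{x_0}$. With (a), this shows that $\psi_{p_0}+\Lambda_1K_{p_0}$ has positive definite Hessian at $p_0$ for some $\Lambda_1>0$. Hence there is an open coordinate ball $O$ around $p_0$ on which $\psi_p+\Lambda_1K_p$ has positive definite coordinate Hessian, for all $p$ near $p_0$. This function and its differential vanish at $p$, so it is positive on $O\setminus\{p\}$.

Next, $\psi_{p_0}>0$ on the compact set $P_{x_0}\setminus O$. Since $\pi$ is proper, there is a neighborhood $M'$ of $x_0$ such that $\psi_p>0$ on $\pi^{-1}(M')\setminus O$, for all $p$ near $p_0$.

Finally, $y$ is a homeomorphism onto its image. So there is $\delta>0$ such that
\begin{equation}\label{far}
|y(x')-y(x)|^2\ge\delta(1+|y(x')|^2)\qquad\text{for }x'\notin M'\text{ and }x\text{ near }x_0 .
\end{equation}
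By (\ref{key}) and (b), a large constant $\Lambda\ge\Lambda_1$ gives positivity outside $\pi^{-1}(M')$ as well.
\end{proof}

Now we enclose $\Phi(P)$ in a family of strongly convex sets, each of which touches it at one point.

\begin{proposition}\label{family}
There are an open convex set $\Omega_0\subset H$, with $\Phi(P)\subset\Omega:=\Omega_0\times\R$, and functions $\rho_p(X)$, smooth in $(p,X)\in P\times(H\times\R)$, such that:

(i) each $\rho_p$ has positive definite Hessian;

(ii) $\rho_p\circ\Phi$ vanishes at $p$, is negative elsewhere, and has negative definite Hessian at $p$;

(iii) $\rho_p\to-\infty$ as $p\to\infty$, uniformly on compact subsets of $\Omega$.

\noindent If $y$ is proper, then $\Omega_0$ contains $H\cap\{|U|<3/2\}$.
\end{proposition}

\begin{proof}
{\em Step 1: a linear form which is critical at $p$.} Let $p=(v,z)\in P_x$. Define $\eta_p\in dy(T_xM)$ by $\eta_p\cdot dy(w)=g_v(v,w)$ for all $w\in T_xM$. For $b\in dy(T_xM)$, consider the linear form on $V\times\R$
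\[
\ell_{p,b}(Y,W,c,\zeta)=\eta_p\cdot Y-z\zeta+\bigl[\,b\cdot W-D^3Q(y(x),b,Y)\bigr].
\]
At $\Phi(p')$, with $p'=(w,\zeta)$, the bracket equals $D^3Q(y(x')-y(x),b,dy(w))$. Thus $\ell_{p,b}\circ\Phi=\xi_p$ on $P_x$. By Proposition \ref{p0}(1), the differential of $\ell_{p,b}\circ\Phi$ at $p$ vanishes on $T_pP_x$, so it is the pull-back of a covector on $T_xM$. If $\omega_p$ denotes this covector for $b=0$, then for general $b$ it is
\[
\omega_p+D^3Q\bigl(dy(\cdot),\,b,\,dy(v)\bigr).
\]
The bilinear form $D^3Q(\cdot,\cdot,dy(v))$ is positive definite by (\ref{cubic}). So this covector vanishes for a unique $b=b_p\in dy(T_xM)$, which depends smoothly on $p$. Put $\ell_p=\ell_{p,b_p}$.

{\em Step 2: properties (i) and (ii).} The function $\sigma(X)=\sqrt{1+|X|^2}-1$ has positive definite Hessian, and $0\le\sigma(X)\le\min\{|X|,|X|^2\}$. By Proposition \ref{p0}(1) and compactness, $\xi_p(p')\ge\delta|\Phi(p')-\Phi(p)|^2$ for $p'\in P_x$, with $\delta>0$ locally uniform in $p$. So there is a smooth $\varepsilon:P\to(0,1)$ such that
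\[
\psi_p=\bigl(\ell_p-\varepsilon(p)\,\sigma(\cdot-\Phi(p))\bigr)\circ\Phi
\]
satisfies hypothesis (a) of Lemma \ref{dominate}. It satisfies (b) by (\ref{growth}). Therefore (i) and (ii) hold for
\begin{equation}\label{rhop}
\rho_p(X)=\varepsilon(p)\,\sigma(X-\Phi(p))-\ell_p(X)-\Lambda(p)\,k_{y(x)}(X),
\end{equation}
where $\Lambda\ge\Lambda_0$ is any smooth function.

{\em Step 3: the domain.} Let $\Omega_0$ be the interior, in $H$, of the convex set
\[
\{q\in H:\ \liminf_{x\to\infty}k_{y(x)}(q)>0\}.
\]
Take $(q_0,z)=\Phi(p')$. By (\ref{key}), and arguing as for (\ref{far}), we have $k_{y(x)}(q_0)\ge\delta(1+|y(x)|^2)$ for some $\delta>0$ and all $x$ outside a compact neighborhood of $x'$. By (\ref{growth}), the same holds with $\delta/2$ for all $q$ near $q_0$. Hence $\Phi(P)\subset\Omega$. If $q=(Y,W,c)\in H$ has $|U|<3/2$, then (\ref{cubic}) gives $k_a(q)\ge|a|^2/10-|W||a|-|c|$. This proves the last assertion of the proposition.

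{\em Step 4: property (iii).} The sum of the first two terms of (\ref{rhop}) is at most $C_1(p)(1+|X|)$, for some continuous $C_1\ge1$. Choose $\Lambda\ge\max\{\Lambda_0,C_1R\}$, where $R$ is continuous and $R(p)\to\infty$ as $p\to\infty$. A compact subset of $\Omega_0$ lies in the convex hull of finitely many points of $\Omega_0$. So, on it, $k_{y(x)}\ge\delta$ for some $\delta>0$ and all $x$ outside a compact set. As $\pi$ is proper, on any compact subset of $\Omega$ we get
\[
\rho_p(X)\le C_1(p)\bigl(1+|X|-\delta R(p)\bigr)
\]
for all $p$ outside a compact set, and (iii) follows.
\end{proof}

It remains to pass a smooth convex hypersurface through $\Phi(P)$. For compact submanifolds this kind of extension is due to Ghomi \cite{Gh}. Here, property (iii) replaces compactness.

\begin{proposition}\label{main}
There is a Lorentz norm $L_0$ on $V=\R^{2m+3}$ for which the embedding (\ref{f}) is isometric and no singular vector is tangent to $f(M)$. If $y$ is proper, then $L_0$ tends to zero at $\partial A_0$ and has at most one singular ray.
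\end{proposition}

\begin{proof}
On $H\times\R$, put
\[
\rho_*=|U|^2+\tfrac14\bigl(z^2+\exp(|W|^2-\kappa c)\bigr)-2 .
\]
This function has positive definite Hessian. It is negative on $\Sigma:=\Phi(P)$, by (\ref{parab}). On the set $\{\rho_*\le0\}$ we have
\begin{equation}\label{box}
|U|\le\sqrt2,\qquad z^2\le8,\qquad |W|^2\le\kappa c+\log8 ,
\end{equation}
so this set contains no line. Define on $\Omega$
\[
\rho^\sharp=\max\{\rho_*,\ \sup_{p\in P}\rho_p\}.
\]
By (iii), near each point only a compact set of values of $p$ matters. So, by (i), $\rho^\sharp$ is finite and locally strongly convex. It vanishes on $\Sigma$ by (ii). Moreover, $\Sigma$ is closed in $\Omega$: if $\Phi(p_j)$ converges in $\Omega$, then (iii) and $\rho_{p_j}(\Phi(p_j))=0$ force the $p_j$ to stay in a compact set.

Let us check that $\rho^\sharp$ is smooth near each point $\Phi(p_0)$. The function $G(p,p')=\rho_p(\Phi(p'))$ is non-positive and vanishes exactly on the diagonal. So the tangent space of the diagonal lies in the kernel of its Hessian at $(p_0,p_0)$, and the Hessians of $G$ with respect to $p$ and to $p'$ coincide there. By (ii), the function $p\mapsto\rho_p(\Phi(p_0))$ therefore has a unique maximum, at $p_0$, which is non-degenerate. By (iii), for $X$ near $\Phi(p_0)$, the maximum of $p\mapsto\rho_p(X)$ is attained, and only near $p_0$. By the implicit function theorem, it is attained at a single point $p(X)$, which depends smoothly on $X$. As $\rho_*(\Phi(p_0))<0$, we have $\rho^\sharp(X)=\rho_{p(X)}(X)$ near $\Phi(p_0)$.

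Apply Lemma \ref{smooth} to $\rho^\sharp$ and $\Sigma$, and put
\[
\rho(q,z)=\tfrac12\bigl(\tilde\rho(q,z)+\tilde\rho(q,-z)\bigr).
\]
This function is smooth and even in $z$, and its Hessian is positive definite. Since $\Sigma$ and $\rho_*$ are invariant under $z\mapsto-z$, it vanishes on $\Sigma$ and satisfies $\rho\ge\rho_*$.

For each $x$, the function $(v,z)\mapsto\rho(df(v),z)$ is defined and strictly convex on an open convex subset of $\{dt_x=1\}\times\R$ which contains $D_x$. It vanishes on $\partial D_x$. Hence it is negative exactly on the interior of $D_x$. So Proposition \ref{p0}(2) applies, and the resulting Lorentz norm satisfies $df^{-1}(A_0)=A$ and $L_0\circ df=L$. The subspace $df(T_xM)$ meets the open convex set $A_0$, so any of its vectors in $\partial A_0$ belongs to $df(\partial A_x)$. These vectors lie in $\R_+\Omega_0$, and thus they are regular.

Finally, let $y$ be proper. As $\sqrt2<3/2$, (\ref{box}) shows that the closure of $B=A_0\cap H$ lies in $\Omega_0$. Thus all the vectors of $\partial A_0$ with $T>0$ are regular. Those with $T=0$ are limiting directions of unbounded sequences in $B$, and by (\ref{box}) they lie on the positive $c$-axis. Again by (\ref{box}), $L_0\le8T^2$, so $L_0$ tends to zero along this ray too.
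\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
The necessity of the causal conditions is Proposition \ref{nec}. For their sufficiency, apply Proposition \ref{main} to the adapted embeddings of Lemma \ref{adapted}. The dimension $2m+3$ equals $4n+5$ in the first case and $4n+1$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(1) Let $M'$ be the given subset. A multiple of a temporal function is steep on a connected, relatively compact open neighborhood of $\overline{M'}$. Carry out the construction above for this neighborhood. The set $\Sigma'=\Phi(\pi^{-1}(\overline{M'}))$ is compact. Put
\[
\beta(X)=|X|^2-\log\operatorname{dist}(X,\partial\Omega)-C,
\]
where the logarithm is omitted if $\Omega=H\times\R$, and $C$ is so large that $\beta<0$ on $\Sigma'$. The function $\beta$ is strongly convex and even in $z$, and $\{\beta\le0\}$ is a compact subset of $\Omega$. In the smoothing step, replace $\rho^\sharp$ and $\Sigma$ by $\max\{\rho^\sharp,\beta\}$ and $\Sigma'$. Then $f|_{M'}$ is still isometric, and $B$ is relatively compact in $\Omega_0$. By Proposition \ref{p0}(2), there are no singular vectors.

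(2) A temporal function is steep for $e^{\varphi}L$, for a suitable smooth function $\varphi$ on $M$, and this metric has the same cones as $L$. So Theorem \ref{t1} gives an embedding with $A=df^{-1}(A_0)$. Choose linear coordinates such that the first one is positive on $\bar A_0$ and the first positive half-axis lies in $A_0$. The section of $A_0$ at height one is then the open unit ball of the required norm. Conversely, the first coordinate of such an embedding is a temporal function.
\end{proof}

\begin{remark}
(1) The map (\ref{f}) depends on $L$ only through the inequalities required of $y$. So the same map is isometric, for suitable ambient norms, for all the metrics to which $y$ is adapted.

(2) Around any point there is an adapted chart, that is, an adapted embedding with $m=n-1$. Thus local isometric embeddings always exist in dimension $2n+1$. By the proof of Proposition \ref{lower}, this is within one of the optimal value.
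\end{remark}

\section{Appendix}

We return to the ambient metrics $dt^2-\|\cdot\|^2$ suggested in \cite{Sa22}. Here $\|\cdot\|$ is any convex norm, not necessarily smooth or symmetric. By Corollary \ref{c1}(2), they suffice for the cones of all stably causal Finsler spacetimes. For the metric itself there is a pointwise obstruction, which no causal hypothesis can remove.

\begin{proposition}\label{split}
For each $n\ge2$ there is a Lorentz--Minkowski norm $L$ on the usual cone of $\R^n$ such that no open subset of the flat, globally hyperbolic Finsler spacetime $(\R^n,L)$ can be isometrically immersed in any $(\R\times\R^N,dt^2-\|\cdot\|^2)$.
\end{proposition}

\begin{proof}
If $(t,u)$ is such an immersion, then $dt^2-L=\|du\|^2$ is convex on each cone $A_x$. So $g_v\le dt^2$ for all $v\in A_x$, and all the forms $g_v$ are negative semi-definite on $\ker dt_x\ne0$. Thus it is enough to construct $L$ and vectors $v_1,\dots,v_n$ in its cone for which $\sum_ig_{v_i}$ is positive definite.

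Let $\phi_0(w)=\sqrt{1-|w|^2}$ on the open unit ball of $\R^{n-1}$, and take affinely independent points $w_1,\dots,w_n$ in this ball. The affine functions tangent to $\phi_0$ at the $w_i$ are positive multiples of $1-w_i\cdot w$, so they are linearly independent. Subtract a small positive constant from each of them. The resulting functions $\alpha_i$ are still independent, and the sets $\{\alpha_i\le\phi_0\}$ are compact and disjoint.

Now round off the edges of $\min\{\phi_0,\alpha_1,\dots,\alpha_n\}$. Namely, near the $i$-th set replace it by $\frac12(\phi_0+\alpha_i-\theta(\phi_0-\alpha_i))$, where $\theta$ is smooth and convex and $\theta(s)=|s|$ outside a very small interval around $0$. This gives a smooth positive concave function $\phi$, equal to $\phi_0$ near the unit sphere and to $\alpha_i$ near $w_i$. For $0<\epsilon<1$, put
\[
F_\epsilon(v_0,v')=v_0\bigl((1-\epsilon)\phi+\epsilon\phi_0\bigr)(v'/v_0),\qquad L=F_\epsilon^2 .
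\]
The Hessian of $F_\epsilon$ at $v$ is negative semi-definite with kernel $\R v$, so $g_v=dF_\epsilon^{\,2}+F_\epsilon\Hess F_\epsilon$ is Lorentzian. Near the light cone, $L$ is the Minkowski metric. Hence $L$ is a Lorentz--Minkowski norm. At $v_i=(1,w_i)$ we have $g_{v_i}\to\alpha_i^2$ as $\epsilon\to0$, where $\alpha_i$ is regarded as a linear form on $\R^n$. Since $\sum_i\alpha_i^2$ is positive definite, so is $\sum_ig_{v_i}$ for small $\epsilon$.
\end{proof}

\end{document}
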